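\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\newcommand{\nm}[2]{\|#1\,|\,#2\|}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{An elementary proof of the sharp embeddings\\
of Besov and Triebel-Lizorkin spaces\\ with minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Vyb\'\i ral determined the growth envelopes and the optimal Lorentz target
spaces of $B^s_{p,q}(\R^n)$ and $F^s_{p,q}(\R^n)$ on the line
$s=n\max(\frac1p-1,0)$. We derive his results directly from the
Fourier-analytic definition. For $p<1$, one rearrangement inequality covers
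both scales. It comes from the fact that a band-limited function stays large
near its maximum. One family of test functions shows sharpness in all cases.
Atoms, maximal functions, interpolation and the Jawerth-Franke embeddings are
not needed.
\end{abstract}

\section{Introduction and main results}

For $s<\frac np$, the Besov spaces $B^s_{p,q}(\R^n)$ and the Triebel-Lizorkin
spaces $F^s_{p,q}(\R^n)$ (see Definition \ref{defsp}) have unbounded elements.
How singular these can be is measured by their rearrangements.

\begin{dfn}
The non-increasing rearrangement of a measurable function $h$ on $\R^n$ is
\[
 h^*(t)=\inf\{\lambda\ge0:\ \mu\{x:|h(x)|>\lambda\}\le t\},\qquad t>0,
\]
where $\mu$ is the Lebesgue measure. Both $h$ and $h^*$ may take the value
$\infty$.
\end{dfn}

This applies only to spaces of regular distributions, which requires
$s\ge\sigma_p:=n\max(\frac1p-1,0)$, cf.\ \cite[Theorem 3.3.2]{SiTr}. To a
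quasi-normed space $X\hookrightarrow L_1^{\rm loc}(\R^n)$, D.~D.~Haroske
\cite{H} and H.~Triebel \cite{T-SF} attach the {\it growth envelope function}
\[
 {\mathcal E}^X_G(t)=\sup\{f^*(t):\nm fX\le1\},\qquad 0<t<1.
\]
Suppose that ${\mathcal E}^X_G(t)\approx t^{-1/r}$ with $0<r<\infty$. Consider
the exponents $0<v\le\infty$ for which there are $\epsilon,c>0$ with
\begin{equation}\label{index}
 \left(\int_0^\epsilon[t^{1/r}f^*(t)]^v\frac{dt}t\right)^{1/v}\le c\,\nm fX,
 \qquad f\in X
\end{equation}
(a supremum if $v=\infty$). Their infimum is the {\it index} $u_X$, and
${\mathfrak E}_G(X)=(t^{-1/r},u_X)$ is the {\it growth envelope} of $X$.

For $\sigma_p<s<\frac np$ the envelopes are computed in
\cite[Theorem 15.2]{T-SF} and \cite[Theorem 8.1]{H}. For $s=\sigma_p$, the
results of \cite[Propositions 8.12, 8.14]{H} left three gaps: in the cases
(i), (ii), (iii) below, the index was located only in $[q,p]$, $[q,1]$ and
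$[p,1]$, respectively. Vyb\'\i ral \cite{V} closed these gaps with the next
two theorems.

\begin{thm}\label{thmE}
The following identities hold.
\begin{itemize}
\item[(i)] ${\mathfrak E}_G(B^0_{p,q})=(t^{-1/p},p)$ for $1\le p<\infty$,
$0<q\le\min(p,2)$.
\item[(ii)] ${\mathfrak E}_G(B^{\sigma_p}_{p,q})=(t^{-1},q)$ for $0<p<1$,
$0<q\le1$.
\item[(iii)] ${\mathfrak E}_G(F^{\sigma_p}_{p,q})=(t^{-1},p)$ for $0<p<1$,
$0<q\le\infty$.
\end{itemize}
\end{thm}

\begin{thm}\label{thmL}
The following embeddings into Lorentz spaces hold.
\begin{itemize}
\item[(i)] $B^0_{p,q}(\R^n)\hookrightarrow L_{p,p}(\R^n)=L_p(\R^n)$ for
$1\le p<\infty$, $0<q\le\min(p,2)$.
\item[(ii)] $B^{\sigma_p}_{p,q}(\R^n)\hookrightarrow L_{1,q}(\R^n)$ for
$0<p<1$, $0<q\le1$.
\item[(iii)] $F^{\sigma_p}_{p,q}(\R^n)\hookrightarrow L_{1,p}(\R^n)$ for
$0<p<1$, $0<q\le\infty$.
\end{itemize}
Each of them fails if the second index of the Lorentz space is decreased.
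\end{thm}

Our aim is a short proof of both theorems, including the parts which \cite{V}
takes over from earlier work. The embeddings (ii) and (iii) follow from
inequality \eqref{key} by summing geometric series, and all lower bounds come
from the functions \eqref{test}. Apart from basic facts about the Fourier
transform, we quote only the Littlewood-Paley theorem. As in \cite{V}, it gives
the classical embedding (i) for $p>1$, and it is used nowhere else.

\begin{rem}
(i) In \cite{V}, embedding (ii) rests on the atomic decomposition theorem and
on a $q$-triangle inequality for $L_{1,q}$. Embedding (iii) is reduced to (ii)
by the Jawerth embedding \cite{J,V-JF}. The sharpness of (i) is proved with
atoms again. The envelope functions and the sharpness of (ii) and (iii) are
quoted from \cite{H}. None of these results is used here.

(ii) A later route is due to Seeger and Trebels \cite{ST}, who characterised
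all embeddings between Besov and Triebel-Lizorkin spaces modelled on Lorentz
spaces. Their Theorems 1.1 and 1.6 contain the embeddings (ii) and (iii). They
reach the $F$-case by composing Lorentz versions of the Jawerth and Franke
embeddings, and they estimate the corresponding examples by local means. The
direct argument of Johnsen and Sickel \cite{JS} is closer to ours in its tools,
but gives the larger target space $L_1$.

(iii) Several ingredients below are borrowed. Lemma \ref{flat} is an inequality
of Remez type, obtained in the classical way from Bernstein's inequality; see
\cite{NT} for trigonometric polynomials and applications to Lorentz spaces. The
cut-off in its proof is standard, cf.\ \cite{JS}. Splitting into low and high
frequencies is the usual approach to Sobolev embeddings, cf.\ \cite{J}. The
idea of rearranging the function $G$ of Section \ref{secF} comes from
\cite{V-JF}, where it is applied to wavelet coefficients. Translated and
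modulated bumps are common test functions, cf.\ \cite[Section 3]{ST}. The
simplification lies in applying Lemma \ref{flat} to the tails of the dyadic
decomposition, which makes the passage to sequence spaces unnecessary.
\end{rem}

\section{Preliminaries, notation and definitions}

From now on all spaces are over $\R^n$. We write $a\lesssim b$ if $a\le c\,b$,
where $c$ depends only on $n$, on the exponents and on the functions $\varphi$
and $\eta$ fixed below. If this holds in both directions, we write
$a\approx b$.

\begin{dfn}
For $0<r,u<\infty$, a measurable function $h$ belongs to the Lorentz space
$L_{r,u}$ if
\[
 \nm h{L_{r,u}}=\left(\int_0^\infty[t^{1/r}h^*(t)]^u\frac{dt}t\right)^{1/u}
 <\infty.
\]
\end{dfn}

\begin{rem}
Two facts are immediate from the definition of $h^*$. If $|g|\le a+b|h|$ with
constants $a\ge0$ and $b>0$, then $g^*\le a+b\,h^*$. If $|h|\ge\lambda$ on a
set of measure greater than $t$, then $h^*(t)\ge\lambda$. Moreover,
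$L_{p,p}=L_p$, because $|h|$ and $h^*$ have the same distribution function.

Let $\kappa>0$ and $t_j=\kappa2^{-jn}$ for $j\in\Z$. Since
$h^*(t_j)\le h^*\le h^*(t_{j+1})$ on $[t_{j+1},t_j]$, we have
\begin{equation}\label{discr}
 \sup_{t>0}\,[t^{1/r}h^*(t)]^u\lesssim
 \sum_{j\in\Z}[t_j^{1/r}h^*(t_j)]^u\approx\nm h{L_{r,u}}^u.
\end{equation}
\end{rem}

As usual, $S$ and $S'$ are the spaces of Schwartz functions and of tempered
distributions. The Fourier transform is
$\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and ${}^\vee$ denotes its
inverse. Fix $\varphi\in S$ equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge\frac32$. Set $\varphi_0=\varphi$ and
$\varphi_j=\varphi(2^{-j}\cdot)-\varphi(2^{1-j}\cdot)$ for
$j\in\N=\{1,2,\dots\}$. For every $j\in\N$,
\begin{equation}\label{annulus}
 \varphi_j(\xi)=1\quad\text{and}\quad\varphi_l(\xi)=0\ \ (l\ne j)
 \qquad\text{if}\quad\tfrac34\,2^j\le|\xi|\le2^j.
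\end{equation}
For $f\in S'$ put $f_j=(\varphi_j\widehat f\,)^\vee$ if $j\ge0$, and $f_j=0$ if
$j<0$. Then $f=\sum_jf_j$ in $S'$.

\begin{dfn}\label{defsp}
For $s\in\R$, $0<p<\infty$ and $0<q\le\infty$, the spaces $B^s_{p,q}$ and
$F^s_{p,q}$ consist of those $f\in S'$ for which the respective quasi-norm
\[
 \nm f{B^s_{p,q}}=\Bigl(\sum_j\nm{2^{js}f_j}{L_p}^q\Bigr)^{1/q},\qquad
 \nm f{F^s_{p,q}}=\Bigl\|\Bigl(\sum_j|2^{js}f_j|^q\Bigr)^{1/q}\Big|L_p\Bigr\|
\]
is finite. For $q=\infty$ the sums become suprema.
\end{dfn}

We also fix $\eta(x)=\int e^{ix\cdot\xi}w(\xi)\,d\xi$, where $w\ge0$ is smooth,
has integral $1$ and vanishes for $|\xi|\ge\frac18$. Thus $\eta\in S$ and
\begin{equation}\label{eta}
 \supp\widehat\eta\subset\{|\xi|\le\tfrac18\},\qquad|\eta(x)|\le1,\qquad
 |\eta(x)-1|\le\tfrac18|x|.
\end{equation}

\begin{lem}\label{flat}
Let $\kappa>0$ be sufficiently small. Then, for all $j\in\Z$ and all $g\in S'$
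with $\supp\widehat g\subset\{|\xi|<2^{j+1}\}$,
\[
 \sup_{x\in\R^n}|g(x)|\le2\,g^*(\kappa2^{-jn}).
\]
\end{lem}

\begin{proof}
By dilation we may take $j=0$. Suppose first that $g\in S$, and let $|g|$ attain
its maximum $M$ at $x_0$. We have $g=K*g$ with $K=(\varphi(\cdot/2))^\vee$, so
$|\nabla g|\le AM$ with $A=\int|\nabla K|$. Hence $|g|\ge M/2$ on the ball
$|x-x_0|\le1/(2A)$. The claim follows for every $\kappa$ smaller than the
volume of this ball.

In general, $\widehat g$ has compact support, so $g$ is smooth and all its
derivatives grow at most polynomially. For small $\delta>0$ the first step
therefore applies to $g\,\eta(\delta\,\cdot)$. As $|\eta|\le1$, it gives
$|g(x)\eta(\delta x)|\le2g^*(\kappa)$. Now let $\delta\to0$.
\end{proof}

We fix such a $\kappa$, smaller also than the volume of the unit ball, and keep
the notation $t_j=\kappa2^{-jn}$.

\section{Proofs of the main results}

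Let $X$ be the space under consideration and $L_{r,u}$ its target in Theorem
\ref{thmL}. Thus $(r,u)$ is $(p,p)$ in case (i), $(1,q)$ in case (ii) and
$(1,p)$ in case (iii). In each case $s=\sigma_p=\frac np-\frac nr$.

\subsection{Proof of Theorem \ref{thmL} (i)}

This part is classical. If $p=1$, then $q\le1$ and
$\sum_j\nm{f_j}{L_1}\le\nm fX$, which suffices. If $1<p<\infty$, the
Littlewood-Paley theorem \cite[2.5.6]{T-FS1} states that $F^0_{p,2}=L_p$ with
equivalent norms. With $m=\min(p,2)\ge q$, the triangle inequality in $L_{p/m}$
gives
\[
 \nm f{L_p}\lesssim\nm f{F^0_{p,2}}\le\nm f{F^0_{p,m}}
 \le\nm f{B^0_{p,m}}\le\nm fX.
\]

\subsection{Proof of Theorem \ref{thmL} (ii) and (iii)}\label{secF}

Here $p<1$, $s>0$ and $u\le1$. For $f\in X$ put
\[
 T=\sum_j|f_j|\qquad\text{and}\qquad T_k=\sum_{j\ge k}|f_j|,\quad k\in\Z.
\]
It is enough to show that $\nm T{L_{1,u}}\lesssim\nm fX$. Indeed, $T$ is then
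integrable by \eqref{discr} and $\ell_u\subset\ell_1$. So $\sum_jf_j$ converges
to $f$ in $L_1$, and $|f|\le T$ almost everywhere.

Lemma \ref{flat} gives $\sup|f_j|\le2f_j^*(t_j)\le2T_j^*(t_j)$. We insert this
into $T\le\sum_{j<k}\sup|f_j|+T_k$ and take rearrangements at the point $t_k$.
The result is
\begin{equation}\label{key}
 T^*(t_k)\le2\sum_{j\le k}T_j^*(t_j),\qquad k\in\Z.
\end{equation}
Using \eqref{discr}, then $u\le1$, and finally
$\sum_{k\ge j}t_k^u\approx t_j^u\approx[2^{js}t_j^{1/p}]^u$, we get
\begin{equation}\label{sum}
\begin{split}
 \nm T{L_{1,u}}^u\approx\sum_{k\in\Z}t_k^u\,T^*(t_k)^u
 &\lesssim\sum_{j\in\Z}T_j^*(t_j)^u\sum_{k\ge j}t_k^u\\
 &\approx\sum_{j\in\Z}\bigl[2^{js}t_j^{1/p}T_j^*(t_j)\bigr]^u.
\end{split}
\end{equation}

{\it Case} (ii), $u=q$. Let $a_j=\nm{2^{js}f_j}{L_p}$. By \eqref{discr} for
$L_{p,p}$ and by $T_j^p\le\sum_{l\ge0}|f_{j+l}|^p$,
\[
 2^{js}t_j^{1/p}T_j^*(t_j)\lesssim2^{js}\nm{T_j}{L_p}
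 \le\Bigl(\sum_{l\ge0}2^{-lsp}a_{j+l}^p\Bigr)^{1/p}
 \lesssim\sup_{l\ge0}2^{-ls/2}a_{j+l}.
\]
Hence \eqref{sum} yields
\[
 \nm T{L_{1,q}}^q\lesssim\sum_{l\ge0}2^{-lsq/2}\sum_{j\in\Z}a_{j+l}^q
 \approx\nm f{B^s_{p,q}}^q.
\]

{\it Case} (iii), $u=p$. Let $G=\sup_l2^{ls}|f_l|$. Then
$2^{js}T_j\le\sum_{l\ge0}2^{-ls}G\lesssim G$. Hence \eqref{sum} and
\eqref{discr} yield
\[
 \nm T{L_{1,p}}^p\lesssim\sum_{j\in\Z}t_j\,G^*(t_j)^p
 \approx\nm G{L_p}^p\le\nm f{F^s_{p,q}}^p.
\]

\subsection{Proof of Theorem \ref{thmE} and of the optimality in Theorem
\ref{thmL}}

We claim that for every set $I\subset\N$ with $N$ elements, $1\le N<\infty$,
there is an $f\in X$ with
\begin{equation}\label{claim}
 \nm fX\lesssim N^{1/u}\qquad\text{and}\qquad
 t^{1/r}f^*(t)\gtrsim1\quad\text{for }t_{k+1}<t\le t_k,\ k\in I.
\end{equation}
We take $N$ bumps of widths $2^{-k}$ and place them far apart. In case (i) they
share one dyadic frequency band, and otherwise each has its own. Precisely, let
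$\nu(k)=\max I$ in case (i) and $\nu(k)=k$ in cases (ii) and (iii). With
$z_k=(kR,0,\dots,0)$ and a large $R$ depending on $I$, put
\begin{equation}\label{test}
 f=\sum_{k\in I}g_k,\qquad
 g_k(x)=2^{kn/r}\,\eta(2^k(x-z_k))\,\exp\bigl(\tfrac78\,i\,2^{\nu(k)}x_1\bigr).
\end{equation}

On the ball $|x-z_k|\le2^{-k}$ we have $|g_k|\ge\frac78\,2^{kn/r}$ by
\eqref{eta}, while the other terms tend to zero uniformly as $R\to\infty$. This
ball has measure greater than $t_k$. So $f^*(t_k)\ge\frac12\,2^{kn/r}$ for all
$k\in I$ if $R$ is large, which gives the second part of \eqref{claim}.

Since $k\le\nu(k)$, the support of $\widehat{g_k}$ lies in
$\{\frac34\,2^{\nu(k)}\le|\xi|\le2^{\nu(k)}\}$. Thus
$f_j=\sum_{\nu(k)=j}g_k$ by \eqref{annulus}. The functions $h_k=2^{ks}|g_k|$
satisfy $\nm{h_k}{L_p}=\nm\eta{L_p}$. In case (ii) this already gives
$\nm fX=N^{1/q}\nm\eta{L_p}$.

In cases (i) and (iii) we have $\nm fX\le\nm H{L_p}$, where
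$H=(\sum_{k\in I}h_k^\rho)^{1/\rho}$ and $\rho=\min(1,q)$. As
$H\le N^{1/\rho}\max_kh_k$, it follows that
\[
 \nm fX^p\le\sum_{k\in I}\int_{\R^n}
 \min\bigl(H(x+z_k),\,N^{1/\rho}h_k(x+z_k)\bigr)^p\,dx.
\]
Here $h_k(x+z_k)$ does not depend on $R$, and $h_l(x+z_k)\to0$ as $R\to\infty$
for $l\ne k$. By dominated convergence, each of the $N$ integrals tends to
$\nm\eta{L_p}^p$. So $\nm fX^p\le2N\nm\eta{L_p}^p$ for large $R$, and
\eqref{claim} is proved.

\medskip
{\it The envelope function.} The embedding $X\hookrightarrow L_{r,u}$ and
\eqref{discr} give ${\mathcal E}^X_G(t)\lesssim t^{-1/r}$. For $t\le t_1$, the
reverse estimate is \eqref{claim} with $N=1$. For the remaining $t<1$ it follows
by testing with one fixed $f\in X$ with $f^*(1)>0$, such as
$\eta(\delta\,\cdot)$ with a small $\delta$.

\medskip
{\it The index.} By the same embedding, \eqref{index} holds for $v=u$.
Conversely, suppose that it holds for some $v<\infty$ and $\epsilon>0$. Let $I$
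consist of $N$ numbers $k$ with $t_k<\epsilon$, and take $f$ from
\eqref{claim}. Each interval $(t_{k+1},t_k]$ has measure $n\log2$ with respect
to $dt/t$. Hence $N^{1/v}\le CN^{1/u}$ with $C$ independent of $N$, and so
$v\ge u$. This proves Theorem \ref{thmE}.

Finally, an embedding $X\hookrightarrow L_{r,v}$ implies \eqref{index}, so it
forces $v\ge u$. This completes the proof of Theorem \ref{thmL}. \qed

\end{document}
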